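\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Im}{{\rm Im}\,}

\title{Exact duality between the holographic flat band and ABC-stacked multilayer graphene}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{A fermion in AdS$_4$ coupled to a tensor field $B_{xy}=b/z$ has a flat band over a disk, and its spectrum resembles that of ABC-stacked graphene. The model has been solved only for zero bulk mass. Here we solve it for every mass $|m|<1/2$ and turn the resemblance into an identity. Radial moments of the bulk Slater determinant obey the tight-binding equation of an ABC stack with interlayer couplings $t_j=b\sqrt{1-m^2/(j-m)^2}$. This gives the Green's function at all frequencies and momenta, and shows that its poles in the gap are exactly the surface bands of the stack. For $m\neq0$ there are infinitely many such bands. We also find the weight and radius of the flat band in a general static isotropic geometry, and derive its leading bending under a chemical potential.}

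\begin{document}
\maketitle

\section{Introduction}

A flat band has no kinetic energy to compete with the interaction, which makes it a natural place to look for strongly correlated phases \cite{Cao}. One of the simplest materials with such a band is ABC-stacked multilayer graphene (ABC-MLG). At fixed in-plane momentum it is a Su--Schrieffer--Heeger chain \cite{SSH}, whose edge state forms a flat band over a disk when the number of layers is large \cite{Guinea,Koshino,HV}. This band has been seen in photoemission \cite{Henck}.

In holography, flat bands have been obtained from a boundary term \cite{LT}, from a Lifshitz deformation \cite{Grandi} and from bulk Yukawa couplings \cite{OSYS}. Seo, Yuk, Han and Sin \cite{SYHS} studied the coupling
$$\int_{bulk}B_{xy}\,\bar\psi\,\Gamma^{xy}\psi,\qquad B_{xy}=b/z .$$
They found numerically a flat disk of radius $b$, which bends under a chemical potential. By comparing the disk with that of ABC-MLG, they identified $b$ with the interlayer coupling $t_\perp$. The Green's function was later found analytically in the probe limit for bulk mass $m=0$, where the Dirac equation has constant coefficients \cite{SYS,Byun}. Nonzero mass and backreaction were left to numerics \cite{SYS}. A different approach inserts a two-band tight-binding Hamiltonian into the Dirac equation by hand \cite{YS}. To our knowledge, no equation relating the model of \cite{SYHS} to the multilayer Hamiltonian has been derived, even for $m=0$.

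In this paper we derive such a relation for all $|m|<1/2$. The mass is an important parameter, because it sets the dimension $\Delta=3/2-m$ of the boundary fermion. We will see that the radial moments of the Slater determinant of two bulk solutions are the amplitudes of an ABC stack with
\be
t_j=b\,\sqrt{1-\frac{m^2}{(j-m)^2}},\qquad j=1,2,\cdots .
\label{tj}
\ee
Our main result, eq.~\eqref{main}, is the resulting exact Green's function. It follows that the two models have the same discrete spectrum in the gap, and that for $m\ne0$ this spectrum contains an infinite tower of bands absent from the massless solution. The spectrum of every finite stack is also encoded in the bulk, see \eqref{finiteN}.

It is natural to ask how much of this survives when the background is changed. For any static isotropic geometry we construct a stack that reproduces the weight of the flat band and its first-order response to any electrostatic potential. The radius of the disk turns out to be an infrared quantity, and we compute it in a fully backreacted example. Finally, we derive the bending found in \cite{SYHS} in the regime $T,\mu\ll b$. It is that of the stack \eqref{tj} in a uniform electric field.

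\section{Tight-binding model with graded interlayer coupling}

We set the band velocity to one and write $k=|\mathbf k|$. The phase of $k_x+ik_y$ can be absorbed in the amplitudes, so that the eigenvalue equation of ABC-MLG near the $K$ point is \cite{Koshino}
\be
\omega\psi(A_j)=k\psi(B_j)+t_{j-1}\psi(B_{j-1}),\qquad
\omega\psi(B_j)=k\psi(A_j)+t_j\psi(A_{j+1}),
\label{tb}
\ee
with $t_0=0$. Throughout, $b>0$, $|m|<1/2$ and $k>0$. Formulas for $k=0$ follow by continuity. For real $s\ge 1/2$ we define
\be
\tau(s)=1-\frac{m^2}{s^2},\qquad t(s)=b\sqrt{\tau(s)},\qquad
\Pi(s)=\frac{\Gamma(s+m)\Gamma(s-m)}{\Gamma(s)^2},
\ee
so that $\Pi(s+1)=\tau(s)\Pi(s)$ and $\Pi(\infty)=1$. Let $\mathcal H_N(s)$ be the Hamiltonian of $N$ layers with couplings $t(s),t(s+1),\cdots$. The choice $s=1-m$ gives \eqref{tj}, and we call it the dual stack. For $m=0$ all these stacks are the usual one with $t_\perp=b$.

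{\it Spectral determinants:} Let $P_N(s)=(-1)^N\det(\mathcal H_N(s)-\omega)$, and let $Q_N(s)$ be the same expression with the site $A_1$ removed. Expanding the determinants from the top layer gives
\be
\begin{pmatrix}P_N\\Q_N\end{pmatrix}(s)=\mathbb T(s)\begin{pmatrix}P_{N-1}\\Q_{N-1}\end{pmatrix}(s+1),\qquad
\mathbb T(s)=\begin{pmatrix}k^2-\omega^2&-\omega\, t(s)^2\\ \omega&t(s)^2\end{pmatrix},
\ee
with $P_0=1$, $Q_0=0$. The eigenvalues of $\mathbb T(\infty)$ are $\lambda^2$ and $\tilde\lambda^2$, where
\be
\lambda=\frac{\lambda_++\lambda_-}{2},\qquad \tilde\lambda=\frac{\lambda_+-\lambda_-}{2}=\frac{bk}{\lambda},\qquad
\lambda_\pm=\sqrt{(b\pm k)^2-\omega^2}.
\ee
We cut the $\omega$ plane along the real axis for $|\omega|\ge|b-k|$ and take ${\rm Re}\,\lambda_\pm>0$. Then $\lambda_+$ and $\lambda_-$ lie in the same quadrant, so $|\tilde\lambda|<|\lambda|$. The determinants of the semi-infinite stack are
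\be
J(s)=\lim_{N\to\infty}\lambda^{-2N}P_N(s),\qquad K(s)=\lim_{N\to\infty}\lambda^{-2N}Q_N(s),
\label{JK}
\ee
and $K/J$ is its Green's function on the surface site $A_1$. Appendix \ref{appA} gives $J$ and $K$ as explicit series in $m^2$ and proves that they are analytic in the cut plane. It also proves the following uniqueness property. If a vector $\mathbf x(s)$ satisfies
\be
\mathbf x(s)=\lambda^{-2}\,\mathbb T(s)\,\mathbf x(s+1)
\label{rec}
\ee
for some $\omega\neq0$ and has a limit as $s\to\infty$, then $\mathbf x=c\,(J,K)^T$ with $c$ independent of $s$.

{\it Flat band:} At $\omega=0$, \eqref{tb} gives $\psi(B_j)=0$ and $\psi(A_{j+1})=-k\psi(A_j)/t_j$. For the dual stack this state is normalizable precisely when $k<b$. Its probability on layer $j$ is
\be
W_j=\frac1{\mathcal F}\,\frac{k^{2(j-1)}}{t_1^2\cdots t_{j-1}^2},\qquad
\mathcal F=\sum_{n\ge0}\frac{\Pi(1-m)}{\Pi(1-m+n)}\frac{k^{2n}}{b^{2n}}={}_2F_1\Big(1-m,1-m;1-2m;\frac{k^2}{b^2}\Big).
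\label{W}
\ee

{\it Other surface bands:} Nonzero eigenvalues come in pairs $\pm\omega$, where $\omega^2$ is an eigenvalue of $\mathcal H^2$ on the $B$ sublattice. For a state with $\psi(A_j)=0$ and $\psi(B_j)=(-1)^j\varphi_j$,
\be
\|\mathcal H\psi\|^2=\sum_{j\ge1}kt_j|\varphi_{j+1}-\varphi_j|^2+\sum_{j\ge1}\big[(t_j-k)^2+k(t_j-t_{j-1})\big]|\varphi_j|^2 .
\ee
For $m=0$ this is at least $(b-k)^2\|\psi\|^2$, so the gap $|\omega|<|b-k|$ contains no other band. For $m\ne0$ the square bracket equals $(b-k)^2-b(b-k)m^2/j^2+O(j^{-3})$.

Now we use Hardy's inequality $\sum|\varphi_{j}-\varphi_{j-1}|^2\ge\sum|\varphi_j|^2/4j^2$, valid for $\varphi_0=0$ \cite{HLP}. Its constant is approached by $\varphi_j=\sqrt j\,\theta(n^{-1}\ln j)$ as $n\to\infty$, where $\theta$ is a smooth bump supported in $[1,2]$. If $(b-k)m^2>k/4$, these sequences provide infinitely many trial states with separated supports and $\|\mathcal H\psi\|<|b-k|\,\|\psi\|$. If $(b-k)m^2<k/4$, no state supported beyond some fixed layer has this property. By the min-max principle, the dual stack has infinitely many bands in the gap for
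\be
k<k_c=\frac{4m^2}{1+4m^2}\,b,
\label{kc}
\ee
and finitely many for $k>k_c$.

\section{Holographic model and its dual stack}

\subsection{Linear flow equation and exact Green's function}

The fermion action of \cite{SYHS}, with equal masses and standard quantization, is
\begin{align}
S={}&\int d^4x\sqrt{-g}\,\Big[\,i\sum_{j=1}^2\bar\psi^{(j)}(\Gamma^MD_M-m)\psi^{(j)}+\big(\bar\psi^{(1)}B_{xy}\Gamma^{xy}\psi^{(2)}+h.c.\big)\Big]\nonumber\\
&+\frac i2\int_{bdy}d^3x\sqrt{-h}\sum_{j=1}^2\bar\psi^{(j)}\psi^{(j)} .
\end{align}
In the local frame $\Gamma^{t,x,y}=\sigma_1\otimes(i\sigma_2,\sigma_1,\sigma_3)$ and $\Gamma^z=\sigma_3\otimes\sigma_0$. Until section \ref{secgen} we take $ds^2=(-dt^2+dx^2+dy^2+dz^2)/z^2$, $B_{xy}=b/z$ and $A_t=0$.

{\it Dirac equations:} The combinations $\psi^\pm=(\psi^{(1)}\pm\psi^{(2)})/\sqrt2$ decouple and see the couplings $\pm b$. We write
$$\psi^+=(-gg^{zz})^{-1/4}e^{-i\omega t+i\mathbf k\cdot\mathbf x}\,(\phi,\ \sigma_2\eta)^T$$
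and make the constant spin rotation that sends $\sigma_2\to\sigma_3$ and $k_x\sigma_3-k_y\sigma_1\to k\sigma_1$. Then
\be
\phi'=M\phi-(\omega-k\sigma_1)\eta,\qquad \eta'=-M\eta+(\omega+k\sigma_1)\phi,\qquad M=\frac mz+b\sigma_3 .
\label{dirac}
\ee

{\it Source identification:} Since $|m|<1/2$, the limits $\phi_0=\lim z^{-m}\phi$ and $\eta_0=\lim z^m\eta$ at $z=0$ exist. They are the source and the response \cite{IL,SYHS}. For $\Im\omega>0$, the infalling solutions are the two that decay as $z\to\infty$. Using them as columns, we regard $\phi$ and $\eta$ as $2\times2$ matrices. The retarded Green's function of $\psi^+$ is
\be
G=-\eta_0\,\phi_0^{-1}.
\ee
That of $\psi^-$ is $\sigma_1G\sigma_1$, so the total spectral function is $\mathcal A=2\,\Im\tr G$.

{\it Flow equation:} The usual flow equation for $\eta\phi^{-1}$ is nonlinear. We use instead the $2\times2$ minors of the two solutions, that is, the components of their Slater determinant. This is the compound matrix method \cite{NgReid}. Define
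\be
X_\pm=\det\eta\pm\det\phi,\qquad Y=-\eta\adj\phi=y_0+\sum_{i=1}^3y_i\sigma_i,\qquad\hbox{so that}\quad G=\frac{Y(0)}{\det\phi_0}.
\ee
The adjugate is linear on $2\times2$ matrices and reverses products. Hence \eqref{dirac} gives $Y'=-b\{\sigma_3,Y\}+(\omega+k\sigma_1)X_-$ and
\be
(\det\phi)'=\frac{2m}z\det\phi-2(ky_1-\omega y_0),\qquad(\det\eta)'=-\frac{2m}z\det\eta+2(ky_1-\omega y_0).
\label{dets}
\ee
The component $y_2$ is constant, and so it vanishes. The other five obey
\be
\begin{gathered}
X_+'=-\frac{2m}zX_-,\qquad X_-'=-\frac{2m}zX_++4(ky_1-\omega y_0),\\
y_0'=\omega X_--2by_3,\qquad y_1'=kX_-,\qquad y_3'=-2by_0 .
\end{gathered}
\label{flow}
\ee

{\it Horizon behavior:} We first take $\omega^2$ real and nonzero with $\omega^2<(b-k)^2$, so that $\lambda>\tilde\lambda>0$. We need Levinson's theorem \cite{CL} in the following form. Suppose that $\mathbb A_0$ has distinct real eigenvalues $\kappa_i$, with left and right eigenvectors normalized by $l_ir_i=1$, and that $\mathbb A_2(z)$ is integrable at infinity. Then $X'=(\mathbb A_0+\mathbb A_1/z+\mathbb A_2)X$ has a basis of solutions $e^{\kappa_iz}z^{l_i\mathbb A_1r_i}(r_i+o(1))$.

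For \eqref{dirac} the $\kappa_i$ are $\pm\lambda_+,\pm\lambda_-$, and for \eqref{flow} they are $0,\pm2\tilde\lambda,\pm2\lambda$. Our minors are therefore the solution of \eqref{flow} with $\kappa=-2\lambda$. Both eigenvectors for this $\kappa$ have zero $X_+$ component, while $\mathbb A_1$ only connects $X_+$ with $X_-$, so no power of $z$ appears. Thus $e^{2\lambda z}y_i(z)$ is bounded and has a limit $y_i^\infty$. Moreover $y_1^\infty\neq0$, since otherwise \eqref{flow} would force the whole eigenvector to vanish.

{\it Layers from radial moments:} Define
\be
\hat X(\alpha)=\frac{2^\alpha}{\Gamma(\alpha)}\int_0^\infty dz\,z^{\alpha-1}X(z),\qquad \hat y_i(0)=y_i(0).
\ee
Then $\widehat{X'}(\alpha+1)=-2\hat X(\alpha)$ and $\widehat{X/z}(\alpha+1)=(2/\alpha)\hat X(\alpha)$. The first rule holds for the $y_i$ when $\alpha\ge0$. Both hold for $X_\pm=O(z^{-2|m|})$ when $\alpha\ge1$. For $s\ge1/2$ we set
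\be
u_A(s)=\hat y_0(2s-1),\qquad u_B(s)=\hat y_1(2s-1),\qquad w(s)=ku_B(s)-\omega u_A(s).
\ee
The equations for $X_+'$, $y_1'$ and $y_3'$ in \eqref{flow} give
$$\hat X_+(2s)=\frac ms\hat X_-(2s),\qquad k\hat X_-(2s)=-2u_B(s),\qquad \hat y_3(2s)=b\,u_A(s+1).$$
With these, the equations for $X_-'$ and $y_0'$ become
\be
\omega u_A(s+1)=ku_B(s+1)-\frac{\tau(s)}k\,u_B(s),\qquad
\omega u_B(s)=ku_A(s)-kb^2u_A(s+1).
\label{mom}
\ee
This is the tight-binding equation. Indeed, put
\be
\psi(A_j)=\mathcal N_j\,u_A(j-m),\qquad\psi(B_j)=\mathcal N_j\,u_B(j-m),\qquad \mathcal N_{j}=\frac{(-kb^2)^{j-1}}{t_1\cdots t_{j-1}}.
\label{map}
\ee
Then \eqref{mom} is \eqref{tb} for the dual stack on every site except $A_1$. The equation on $A_1$ would read $w(1-m)=0$. Multiplying the first equation of \eqref{dets} by $z^{-2m}$ and integrating, we find
\be
\det\phi_0=4^m\,\Gamma(1-2m)\,w(1-m).
\label{bc}
\ee
So the surface condition of the stack is the condition that some infalling solution has no source.

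{\it Green's function:} The first equation of \eqref{mom} says $\tau(s)u_B(s)=kw(s+1)$. Eliminating $u_B$, we get $\tau(s)(w,u_A)^T(s)=\mathbb T(s)(w,u_A)^T(s+1)$. Hence
$$\mathbf x(s)=\lambda^{2s}\,\Pi(s)^{-1}\,(w(s),u_A(s))^T$$
satisfies \eqref{rec}. Now $\lambda^\alpha\hat y_i(\alpha)$ is the average of $e^{2\lambda z}y_i(z)$ over a Gamma distribution, whose weight moves to $z=\infty$ as $\alpha\to\infty$. It therefore tends to $y_i^\infty$, and $\mathbf x(s)$ has a nonzero limit. By the uniqueness property,
\be
w(s)=c\,\Pi(s)\lambda^{-2s}J(s),\qquad u_A(s)=c\,\Pi(s)\lambda^{-2s}K(s),\qquad c\neq0 .
\label{sol}
\ee
The remaining boundary data are also moments:
$$y_0(0)=u_A(\half),\qquad y_1(0)=u_B(\half)=\frac{k\,w(\tfrac32)}{\tau(\half)},\qquad y_3(0)=b\,u_A(1).$$
We insert \eqref{sol} here and in \eqref{bc}, and use
$$\Pi(\half)=\frac1{\cos\pi m},\qquad \Pi(1)=\frac{\pi m}{\sin\pi m},\qquad 4^m\Gamma(1-2m)\Pi(1-m)=\frac{\Gamma(\half-m)^2}{4^m\pi}.$$
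The constant $c$ cancels, and we obtain our main result:
\be
\boxed{\;G(\omega,k)=\frac{\Gamma(\half+m)}{\Gamma(\half-m)}\Big(\frac2\lambda\Big)^{2m}\,
\frac{\lambda K(\half)+\dfrac k\lambda\,J(\tfrac32)\,\sigma_1+\pi m\cot(\pi m)\,b\,K(1)\,\sigma_3}{J(1-m)}\;}
\label{main}
\ee
The derivation covers the positive imaginary $\omega$ axis. Since $G$ is analytic for $\Im\omega>0$ (appendix \ref{appB}), \eqref{main} holds in the whole upper half plane.

{\it Special cases:} Three limits can be compared with independent solutions.
\begin{itemize}
\item For $m=0$, $J$ and $K$ do not depend on $s$, and $K/J=\omega/(\lambda^2-b^2)$. Then $G=(\lambda+b\sigma_3)K/J+k\sigma_1/\lambda$, which is the known massless result \cite{SYS,Byun}. We now see that $\tr G$ is $2\lambda$ times the surface Green's function of uniform ABC graphite.
\item For $b\to0$ we have $J=1$ and $K=\omega/\lambda^2$. This gives the conformal correlator $4^m\frac{\Gamma(1/2+m)}{\Gamma(1/2-m)}(\omega+k\sigma_1)(k^2-\omega^2)^{-m-1/2}$ \cite{IL}.
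\item For $k=0$ the stack splits into dimers. With $\gamma=mb/\lambda$, one finds $J(s)=-\omega K(s)=-(\omega/\lambda)^2\,\Gamma(s)^2/[\Gamma(s+\gamma)\Gamma(s-\gamma)]$, and
$$G_{11}=-\frac{(2\lambda)^{1-2m}}{\omega}\,\frac{\Gamma(2m)\,\Gamma(1-m+\gamma)}{\Gamma(1-2m)\,\Gamma(m+\gamma)}.$$
The same answer follows from the Whittaker solution $\phi_1=W_{-\gamma,\frac12-m}(2\lambda z)$ of \eqref{dirac}.
\end{itemize}

\subsection{Flat band and surface bands in momentum space}

{\it Flat band:} $J$ is even in $\omega$ and $K$ is odd. For $k>b$ we have $J=1$ at $\omega=0$, so $G$ is regular there. For $k<b$ we have $\lambda=b$ and $J=\lim(k/b)^{2N}=0$ at $\omega=0$. The recursion \eqref{rec} can be written as
$$\lambda^2K(s)=\omega J(s+1)+t(s)^2K(s+1),\qquad J(s)=-\omega K(s)+\frac{k^2}{\lambda^2}J(s+1).$$
With $K(\infty)=\omega/\lambda_+\lambda_-$ from appendix \ref{appA}, these give to leading order in $\omega$
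$$K(s)\simeq\frac{\omega}{(b^2-k^2)\Pi(s)},\qquad J(1-m)\simeq-\frac{\omega^2\mathcal F}{(b^2-k^2)\Pi(1-m)} .$$
Substituting in \eqref{main}, we find $G=-\frac Z\omega\frac{1+\sigma_3}2+O(1)$, where
\be
Z(k)=\frac{(2b)^{1-2m}}{\Gamma(1-2m)}\,W_1(k)=\frac{(2b)^{1-2m}}{\Gamma(1-2m)}\;\frac{1-k^2/b^2}{{}_2F_1(-m,-m;1-2m;k^2/b^2)} .
\label{Z}
\ee
The last step is Euler's transformation. Thus the disk has radius $b$ for every $m$. Up to a constant, the holographic weight is the probability of finding the electron on the top layer.

{\it Surface bands:} Let $\omega$ be real with $0<|\omega|<|b-k|$. The amplitudes \eqref{map} decay as $(\tilde\lambda/\lambda)^j$. Since the Wronskian of \eqref{tb} is constant, they form the only square-summable solution of the equations away from $A_1$, up to scale. By \eqref{bc} and \eqref{sol},
\be
\hbox{normal mode in AdS}_4\iff J(1-m)=0\iff\hbox{eigenstate of the dual stack}.
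\label{iso}
\ee
Every such zero is a pole of $G$, because the numerator of \eqref{main} cannot vanish. Indeed, $K(\half)=J(\tfrac32)=0$ would imply $K(\tfrac32)=0$, which is impossible since $\det\mathbb T\ne0$ and $K(\infty)\neq0$.

The two models therefore have identical bands in the gap. In particular, by \eqref{kc}, any $m\ne0$ produces infinitely many sharp holographic bands over the smaller disk $k<k_c$. The two continua also share the threshold $|\omega|=|b-k|$. They differ at high energy, where the continuum of the stack ends at $b+k$ and the holographic one does not.

{\it Finite number of layers:} The flow equation \eqref{flow} also holds for the pair of sourceless solutions, $\phi_0=0$ and $\eta_0=1$. With $e_\alpha=(2z)^\alpha/\Gamma(\alpha+1)$ and $s=N-m$, we try
$$(X_-,X_+,y_1)=\sum_{N\ge0}p_N\Big(e_{2s},-\frac mse_{2s},\frac k2e_{2s+1}\Big),\qquad
(y_0,y_3)=\frac12\sum_{N\ge0}\tilde p_N\,(e_{2s+1},-b\,e_{2s+2}),$$
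where $-m/s$ is read as $1$ for $N=0$. This solves \eqref{flow} if
$$\tilde p_N=\omega p_N+b^2\tilde p_{N-1},\qquad \tau(N+1-m)\,p_{N+1}=k^2p_N-\omega\tilde p_N,\qquad \tilde p_{-1}=0 .$$
The series converge for all $z$. For $p_0=4^m\Gamma(1-2m)$ they have the required boundary values of $z^{2m}\det\eta$, $z^{-2m}\det\phi$ and $Y$, which determine the solution. After rescaling $p_N$ and $\tilde p_N$ by $\prod_{j=1}^N\tau(j-m)$, the recursion is the expansion of $P_N(1-m)$ from the bottom layer. Hence
\be
\det\phi(z)=-\frac{z^{-2m}}2\sum_{N=1}^\infty\frac{(1-m)_{N-1}\,(-z^2)^N}{(N-1)!\,(1-2m)_N\,(\half-m)_N}\,\det\big(\mathcal H_N(1-m)-\omega\big),
\label{finiteN}
\ee
where $(x)_N$ is the Pochhammer symbol. All $2N$ bands of the $N$-layer stack are the zeros of the $N$-th coefficient of the near-boundary expansion. For $m=0$ these are the bands of ordinary $N$-layer ABC graphene.

\subsection{Flat band parameters in a general geometry}\label{secgen}

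We now allow any static isotropic metric and any profile $B_{xy}\ge0$,
\be
ds^2=a(z)^2\Big(-dt^2+dz^2+\frac{dx^2+dy^2}{v(z)^2}\Big),\qquad \beta=a\,g^{xx}B_{xy},\qquad \Theta(z)=\int_0^z\beta ,
\ee
with $0<z<\infty$. We assume that $a,v>0$ and $\beta$ are continuous, and that $a-1/z$, $v$ and $\beta$ are bounded near $z=0$. The Dirac equation is \eqref{dirac} with $M=ma+\beta\sigma_3$ and $k\to kv$. At $\omega=0$ the substitution
\be
\phi\to e^{\Theta\sigma_3}\phi,\qquad\eta\to e^{-\Theta\sigma_3}\eta
\label{gauge}
\ee
removes $\beta$ altogether. A similar exponential factor localizes the zero mode of the scalar coupling \cite{OYS}.

{\it Weight and radius:} By \eqref{gauge}, the two sourceless solutions at $\omega=0$ have nonzero components $(\eta_1,\phi_2)=e^{-\Theta}(\chi_1,\chi_2)$ and $(\eta_2,\phi_1)=e^{\Theta}(\chi_1,\chi_2)$. Here
\be
\Omega\chi_1=1+k\int_0^zv\,\Omega\chi_2,\qquad \frac{\chi_2}\Omega=k\int_0^z\frac{v\chi_1}\Omega,\qquad
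\Omega=z^me^{m\int_0^z(a-1/z)} .
\label{volterra}
\ee
Since $(\chi_1\chi_2)'=kv(\chi_1^2+\chi_2^2)$, the product $\chi_1\chi_2$ is positive and increasing. The second solution is therefore never normalizable. We call the first one $\Psi$. Appendix \ref{appB} shows that $\Im\tr G$ contains $\pi Z\delta(\omega)$ with $Z=1/\int|\Psi|^2dz$.

Iterating \eqref{volterra} gives $\chi_1$ and $\chi_2$ as even and odd power series in $k$ with positive coefficients. Hence
\be
|\Psi|^2=\sum_{j\ge1}k^{2(j-1)}\rho_j(z),\quad\rho_j>0,\qquad \frac1{Z(k)}=\sum_{j\ge1}c_j\,k^{2(j-1)},\quad c_j=\int_0^\infty\rho_j\,dz .
\label{series}
\ee
The flat band thus always fills a disk, whose radius $R\in[0,\infty]$ is the radius of convergence of the last series. If $R>0$, all $c_j$ are finite and we can define a stack by
\be
t_j^2=c_j/c_{j+1}.
\label{dict}
\ee
Its zero mode has layer probabilities $W_j=Zc_jk^{2(j-1)}$, so again $Z=W_1/c_1$. This property fixes the $t_j$ uniquely, so by \eqref{Z} they reduce to \eqref{tj} in the probe background.

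{\it Backreaction:} The convergence of $\int|\Psi|^2dz$ is decided at large $z$, so $R$ is an infrared quantity. Suppose, for instance, that the geometry flows to a second AdS$_4$ and that $g^{xx}B_{xy}$ stays bounded. Then $\Theta=O(\ln z)$, while $\chi_1\chi_2$ grows at least as fast as $e^{2k\int v}$. Hence $R=0$, whatever the coefficient of $1/z$ in $B_{xy}$ near the boundary.

A finite disk does occur in an exact solution of the Einstein equations. For the Lagrangian $\mathcal R+6-F^2/4$, consider the extremal magnetic brane
\be
ds^2=\frac1{r^2}\Big(-fdt^2+\frac{dr^2}f+dx^2+dy^2\Big),\qquad f=1-\frac{4r^3}{r_H^3}+\frac{3r^4}{r_H^4},\qquad F_{xy}=\frac{2\sqrt3}{r_H^2},
\label{brane}
\ee
and a neutral fermion with the Pauli coupling $B_{xy}=g_PF_{xy}$. Here $dz=dr/f$, $a=\sqrt f/r$ and $v=\sqrt f$. In terms of the proper distance $d\ell=a\,dz$, near the horizon we have $a\sim e^{-\sqrt6\,\ell}$ and $\Theta=2\sqrt3g_P\ell+O(1)$. The equation $\partial_\ell\chi=(-m\sigma_3+kr\sigma_1)\chi$ approaches constant coefficients exponentially fast. Since $\chi_1\chi_2$ increases, Levinson's theorem gives $\chi\sim e^{\ell\sqrt{m^2+k^2r_H^2}}$. The integral $\int|\Psi|^2d\ell/a$ then converges precisely for $k<R$, where
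\be
R=\frac1{r_H}\sqrt{\Big(2\sqrt3\,g_P-\sqrt{3/2}\Big)^2-m^2}\qquad\hbox{if}\quad 2\sqrt3\,g_P>\sqrt{3/2}+|m|,
\ee
and $R=0$ otherwise.

{\it Finite temperature:} At a non-extremal horizon where $B_{xy}$ is regular, $\Theta_H=\Theta(\infty)$ and $L=\int_0^\infty v\,dz$ are finite. The infalling condition is $\eta=-i\phi$ at $z=\infty$. It is preserved by \eqref{gauge} if we replace $\Theta$ by $\Theta-\Theta_H$, so that
\be
G(0,k)=e^{\Theta_H\sigma_3}\,G_{B=0}(0,k)\,e^{\Theta_H\sigma_3},\qquad \mathcal A(0,k)=\cosh(2\Theta_H)\,\mathcal A_{B=0}(0,k).
\ee
The second identity holds because $G_{B=0}$ commutes with $\sigma_1$. For $m=0$ the eigenvalues of $G_{B=0}(0,k)$ are $\tanh(\pm kL+i\pi/4)$. With $B_{xy}=b/r$ in a metric of the form \eqref{brane}, we get
\be
\mathcal A(0,k)=4\,\frac{\cosh2bL}{\cosh2kL},\qquad L=\int_0^{r_H}\frac{dr}{\sqrt f}.
\ee
This is the $\omega=0$ slice studied numerically in \cite{SYHS}. The delta function becomes a peak of finite height, exponentially large in $(b-k)L$ inside the disk.

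\section{Bending of the flat band}

A gauge field replaces $\omega$ by $\omega+qA_t$ in the Dirac equation. We first keep the geometry fixed and take $-qA_t=\epsilon V(z)$, where $V$ is locally bounded and $V\Psi$ is square integrable. For $k<R$ and $\Im\nu>0$, appendix \ref{appB} proves
\be
\lim_{\epsilon\to0^+}\epsilon\,G(\epsilon\nu,k)=\frac{Z(k)}{\bar V(k)-\nu}\,\frac{1+\sigma_3}2,\qquad \bar V=Z\int_0^\infty V|\Psi|^2dz .
\label{conc}
\ee
The band thus keeps its weight, moves to $\omega=\epsilon\bar V$, and has width $o(\epsilon)$. No gap is needed for this. Using \eqref{series}, we get
\be
\bar V(k)=\sum_jW_j(k)\,U_j,\qquad U_j=\frac1{c_j}\int_0^\infty V\rho_j\,dz .
\ee
This is the familiar first-order dispersion of ABC-MLG with layer potentials $\epsilon U_j$, see e.g.\ \cite{Kolar}. The $U_j$ do not depend on $k$, so we can regard $\rho_j/c_j$ as the radial distribution of the $j$-th layer.

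In AdS$_4$ with $B_{xy}=b/z$, $\rho_j$ depends on $b$ only through the factor $e^{-2bz}$. Also $c_j\propto b^{-(2j-1-2m)}$, by \eqref{W} and \eqref{Z}. The mean position of layer $j$ is therefore
\be
z_j=-\half\,\partial_b\ln c_j=\frac{j-\half-m}{b}.
\ee
The layers are equally spaced along the holographic direction.

We can now treat the setting of \cite{SYHS}. This is the charged black brane, with metric of the form \eqref{brane} and
$$f=1-\frac{r^3}{r_H^3}-\frac{\mu^2r^3}{4r_H}\Big(1-\frac r{r_H}\Big),\qquad A_t=\mu\Big(1-\frac r{r_H}\Big),\qquad B_{xy}=\frac br .$$
We send $r_H\to\infty$ at fixed $\mu r_H>0$, $b$ and $k<b$. This is the regime $T,\mu\ll b$ with fixed $T/\mu$. Although the geometry now varies, appendix \ref{appB} shows that \eqref{conc} still holds, with $\epsilon=\mu/r_H$, $V=qz$ and the frequency measured from $-q\mu$. The band lies at
\be
\omega(k)=-q\mu+\frac{q\mu}{r_H}\sum_jW_jz_j+o(\epsilon)
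=-q\mu+\frac{q\mu}{2br_H}\Big(1-2m+k\,\partial_k\ln\mathcal F\Big)+o(\epsilon).
\label{bend}
\ee
For $m=0$ the last bracket is $(b^2+k^2)/(b^2-k^2)$.

The derivative of $\sum_jjW_j$ with respect to $\ln k^2$ is the variance of $j$, which is positive. The band is therefore a bowl for every $m$, opening upward for $q>0$. The two charge matrices $\sigma_0$ and $\sigma_1$ used in \cite{SYHS} give $\psi^\pm$ the charges $(1,1)$ and $(1,-1)$. This explains the single bowl and the pair of opposite bowls seen there. At this order the bending does not distinguish holography from free electrons, because a stack with the potential step $q\mu/br_H$ per layer bends in the same way.

\section{Conclusion}

We have solved the holographic flat band model of \cite{SYHS} for all $|m|<1/2$, by showing that it contains the tight-binding equation of ABC-MLG. The Green's function \eqref{main} is a ratio of determinants of graphene stacks. The relation $b=t_\perp$ proposed in \cite{SYHS} is exact for $m=0$. A nonzero mass weakens the couplings near the surface according to \eqref{tj} and binds a tower of additional bands. Table \ref{tab} collects the correspondence.

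The solution at all frequencies applies to AdS$_4$ with $B_{xy}=b/z$. In other geometries we have established the correspondence only for the flat band, and the bending only at leading order. The fermion is a probe throughout. It would be interesting to know whether other tensor couplings of \cite{SYS} also have exact lattice duals at nonzero mass.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
 & Tight-binding model & Holography\\ \hline
Coupling & $t_j$ & $b\sqrt{1-m^2/(j-m)^2}$\\ \hline
Amplitudes & $\psi(A_j),\ \psi(B_j)$ & moments of $y_0,\ y_1$, eq.~\eqref{map}\\ \hline
Surface & equation on $A_1$ & $\det\phi_0=0$\\ \hline
Bands in the gap & surface states & poles of $G$\\ \hline
$N$ layers & $\det(\mathcal H_N-\omega)$ & $N$-th coefficient in \eqref{finiteN}\\ \hline
Flat band weight & $W_1$ & $\Gamma(1-2m)(2b)^{2m-1}Z$\\ \hline
Depth & layer $j$ & $z_j=(j-\half-m)/b$\\ \hline
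\end{tabular}
\caption{Dictionary between the two models.}
\label{tab}
\end{table}

\appendix

\section{Determinants of the semi-infinite stack}\label{appA}

Let $\mathbb L=\lambda^{-2}\mathbb T(\infty)$, and let $\mathbf e_1,\mathbf e_2$ be the standard basis vectors. Then
\be
\mathbb L^n=\mathbb P+\Big(\frac{\tilde\lambda}{\lambda}\Big)^{2n}(1-\mathbb P),\qquad
\mathbb P=\frac{\mathbb T(\infty)-\tilde\lambda^2}{\lambda_+\lambda_-},\qquad
\mathbb P\mathbf e_1=\frac1{\lambda_+\lambda_-}\begin{pmatrix}\lambda^2-b^2\\ \omega\end{pmatrix},
\ee
where $\mathbb P$ is a projector of rank one. On each compact subset of the cut plane, $\|\mathbb L^n\|\le C$ and $\mathbb L^n\to\mathbb P$ uniformly.

Since $\lambda^{-2}\mathbb T(s)=\mathbb L\,(1-m^2s^{-2}\mathbf e_2\mathbf e_2^T)$, we can expand $\lambda^{-2N}\mathbb T(s)\cdots\mathbb T(s+N-1)$ in powers of $m^2$. The norms of the terms of order $p$ add up to at most $C\,[Cm^2\sum_{n\ge0}(s+n)^{-2}]^p/p!$. By dominated convergence, the product tends locally uniformly in $\omega$ to
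\be
\mathbb U(s)=\Big[1+\sum_{p\ge1}(-m^2)^p\!\!\sum_{0\le n_1<\cdots<n_p}\!\frac{\prod_{i=2}^p(\mathbb L^{n_i-n_{i-1}})_{22}}{\prod_{i=1}^p(s+n_i)^2}\;\mathbb L^{n_1+1}\mathbf e_2\mathbf e_2^T\Big]\mathbb P .
\ee
Therefore $(J,K)^T=\mathbb U(s)\mathbf e_1$ exists, is analytic, satisfies \eqref{rec}, and tends to $\mathbb P\mathbf e_1$ as $s\to\infty$.

If $\mathbf x(s)$ satisfies \eqref{rec} and has a limit, iteration gives $\mathbf x(s)=\mathbb U(s)\mathbf x(\infty)=\mathbb U(s)\mathbb P\mathbf x(\infty)$. For $\omega\ne0$ the vector $\mathbb P\mathbf e_1$ spans the range of $\mathbb P$, so $\mathbb P\mathbf x(\infty)=c\,\mathbb P\mathbf e_1$. This proves the uniqueness property.

\section{Pole of the Green's function}\label{appB}

In the geometry of section \ref{secgen}, the Dirac equation is $H\zeta=\omega\zeta$ for $\zeta=(\phi,\eta)$, where
\be
H\zeta=(\eta'+M\eta-kv\sigma_1\phi,\ -\phi'+M\phi+kv\sigma_1\eta)-qA_t\zeta .
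\ee
In the inner product of $L^2(dz)$, integration by parts gives
\be
\langle\tilde\zeta,H\zeta\rangle-\langle H\tilde\zeta,\zeta\rangle=\tilde\eta_0^\dagger\phi_0-\tilde\phi_0^\dagger\eta_0 .
\label{green}
\ee
There is no term at infinity, because the commutator of $H$ with a smooth cutoff at $z\sim n$ is $O(1/n)$. With the condition $\phi_0=0$, $H$ is therefore self-adjoint, and the functions in its domain that vanish at large $z$ form a core.

Fix a function $\xi$ that vanishes at large $z$ and has $H\xi\in L^2$, $\phi_0=\mathcal J$ and $\eta_0=0$. The decaying solution with source $\mathcal J$ is $\zeta=\xi-\mathbb R(\omega)(H-\omega)\xi$, where $\mathbb R$ is the resolvent. Applying \eqref{green} to $\xi$ and $\zeta$, we get
\be
\mathcal J^\dagger G\mathcal J=\langle(H-\bar\omega)\xi,\ \mathbb R(\omega)(H-\omega)\xi\rangle-\langle(H-\bar\omega)\xi,\xi\rangle .
\label{res}
\ee
In particular $G$ is analytic for $\Im\omega>0$.

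{\it Proof of \eqref{conc}:} We adapt the standard argument for spectral concentration \cite{Kato}. From now on $H$ is the operator with $A_t=0$, whose kernel is spanned by $\Psi$. Let $H_\epsilon$ be a family of operators of the above form such that
\begin{itemize}
\item[(i)] $H_\epsilon-H$ is a matrix function that tends to zero uniformly on bounded intervals;
\item[(ii)] there are $\Psi_\epsilon$ in the domain of $H_\epsilon$ with $\Psi_\epsilon\to\Psi$ and $\epsilon^{-1}H_\epsilon\Psi_\epsilon\to V\Psi$ in $L^2$.
\end{itemize}
The operator $\mathbb R_\epsilon=\epsilon(H_\epsilon-\epsilon\nu)^{-1}$ has norm at most $1/\Im\nu$. For $\zeta$ in the core, (i) gives
$$\mathbb R_\epsilon H\zeta=\epsilon\zeta+\epsilon\nu\,\mathbb R_\epsilon\zeta+\mathbb R_\epsilon(H-H_\epsilon)\zeta\to0 .$$
So $\mathbb R_\epsilon\to0$ strongly on the closure of the range of $H$, which is $\Psi^\perp$. Since $(V-\bar V)\Psi\in\Psi^\perp$, (ii) gives
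$$\Psi_\epsilon=\mathbb R_\epsilon(\epsilon^{-1}H_\epsilon-\nu)\Psi_\epsilon=(\bar V-\nu)\,\mathbb R_\epsilon\Psi+o(1).$$
Hence $\mathbb R_\epsilon\to Z|\Psi\rangle\langle\Psi|/(\bar V-\nu)$ strongly. Finally $\langle\Psi,H\xi\rangle=\mathcal J_1$ by \eqref{green}, and \eqref{res} applied to $H_\epsilon$ yields \eqref{conc}.

For $H_\epsilon=H+\epsilon V$ we can take $\Psi_\epsilon=\Psi$. The case $V=0$ gives the weight $Z$ used in section \ref{secgen}. If $\Psi$ is not normalizable, the kernel is trivial and the same argument gives zero weight.

{\it Charged black brane:} Here $H$ is the operator in AdS$_4$, and $H_\epsilon$ is the black brane operator plus $q\mu$. Its potential term is $\epsilon qr$, with $\epsilon=\mu/r_H\propto r_H^{-2}$. Since $f$ is a fixed function of $r/r_H$ with $f=1+O(r^3/r_H^3)$, (i) holds.

Let $\tilde\Psi$ be the solution $\Psi$ of section \ref{secgen} in the black brane metric. For $z\le r_H/2$ we have $f_0\le f\le1$ and $f_0z\le r\le z$, with a fixed $f_0>0$. The Dirac equation gives
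$$\partial_z\ln|\tilde\Psi|\le\sqrt f\,\Big(k-b+\frac{|m|}r\Big),$$
so for $k<b$ the function $\tilde\Psi$ decays exponentially on this interval, uniformly in $r_H$. Let $\Psi_\epsilon$ be $\tilde\Psi$ cut off smoothly between $z=r_H/4$ and $z=r_H/2$. Then $H_\epsilon\Psi_\epsilon-\epsilon qr\Psi_\epsilon$ is exponentially small in $r_H$, and hence $o(\epsilon)$. Dominated convergence gives (ii) with $V=qz$, which proves \eqref{bend}.

\end{document}
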